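# Counterexamples to the converse part of the Guo–Jacquet conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E/F$ be a quadratic extension of number fields with character $\eta$, and let $\pi$ be a cuspidal representation of $\mathrm{PGL}_{2n}$ of symplectic type with $L(\frac12,\pi)L(\frac12,\pi\otimes\eta)\neq0$. For odd $n$, Guo and Jacquet conjectured that $\pi$ has a nonzero $\mathrm{GL}_n(E)$-period on some quaternionic inner form. We disprove this for every odd $n\ge3$ and every $E/F$. When $E/F$ is split at infinity, we give counterexamples all of whose local components are distinguished.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Local results. 4. The counterexamples.

## 1. Introduction

Waldspurger [Wal] related central $L$-values for $\mathrm{PGL}_2$ to periods over a torus in a quaternion algebra. Guo and Jacquet [Guo] proposed an extension to $\mathrm{PGL}_{2n}$. It has two parts: a nonzero period should force a central value to be nonzero, and for odd $n$ the converse should hold.

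Much of the machinery for this conjecture is now in place. The fundamental lemma for the relevant relative trace formulas is due to Guo [Guo], and $p$-adic smooth transfer to C. Zhang [Zha]. Feigon, Martin and Whitehouse [FMW] obtained both implications under local hypotheses. Local distinction has been studied in [BM, Suz, Xue]. Matringe, Offen and Yang [MOY] completed the proof of the direct implication. They deduced it from a criterion for distinction involving $L$-functions, local distinction and one further local condition.

This paper shows that the converse implication is false. Local obstructions are already visible in [Suz] and [MOY]. Our contribution is to show that they occur for cuspidal representations satisfying the nonvanishing hypothesis of the conjecture. We know of no earlier examples.

### 1.1. The conjecture

Let $E/F$ be a quadratic extension of number fields, with idele class character $\eta$. Put $G=\mathrm{GL}_{2n}$, with center $Z$ and Levi subgroup $H'=\mathrm{GL}_n\times\mathrm{GL}_n$. For a cusp form $\varphi$ with trivial central character and $\chi\in\{1,\eta\}$, set
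$$P_{H',\chi}(\varphi)=\int_{Z(\mathbb A)H'(F)\backslash H'(\mathbb A)}\varphi(h)\chi(\det h)\,dh .$$
A cuspidal representation $\pi$ *has both linear periods* if $P_{H',1}$ and $P_{H',\eta}$ are nonzero on it. By [FJ] and [JS], this holds if and only if
$$L^S(s,\pi,\wedge^2)\text{ has a pole at }s=1\quad\text{and}\quad L(\tfrac12,\pi)L(\tfrac12,\pi\otimes\eta)\ne0 .\tag{1.1}$$

Let $D$ be a quaternion algebra over $F$ containing $E$, possibly split. Then $G_D=\mathrm{GL}_n(D)$ contains $H=\mathrm{Res}_{E/F}\mathrm{GL}_n$. A cuspidal representation of $G_D(\mathbb A)$ is *distinguished* if the period $P_H$ over $Z(\mathbb A)H(F)\backslash H(\mathbb A)$ is nonzero on it. Write $\pi_D$ for the Jacquet–Langlands transfer of $\pi$ to $G_D$, when it exists.

**Conjecture 1.1.1** (Guo–Jacquet, converse part; see the introductions of [Guo] and [FMW]). *Suppose that $n$ is odd and that $\pi$ has both linear periods. Then there is a quaternion algebra $D\supset E$ such that $\pi_D$ exists and is distinguished.*

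The case $n=1$ is Waldspurger's theorem. In general $D$ is expected to ramify at the places $u$ where
$$\varepsilon_u(\pi):=\epsilon(\tfrac12,\pi_u)\,\epsilon(\tfrac12,\pi_u\otimes\eta_u)\,\eta_u(-1)^n$$
equals $-1$.

### 1.2. The main theorems

**Theorem 1.2.1.** *Let $n\ge3$ be odd and let $E/F$ be any quadratic extension of number fields. There are infinitely many cuspidal representations $\pi$ of $\mathrm{PGL}_{2n}(\mathbb A)$ such that*

1. *$\pi$ has both linear periods;*
2. *$\varepsilon_u(\pi)=1$ for every place $u$, and $\pi$ is supercuspidal at two places split in $E$;*
3. *there is no $D\supset E$ for which $\pi_D$ exists and is distinguished.*

In these examples one local component fails to be distinguished. One might therefore hope to repair the conjecture by assuming local distinction. This does not work.

**Theorem 1.2.2.** *Suppose moreover that every archimedean place of $F$ splits in $E$. Then there are infinitely many $\pi$ satisfying (1)–(3) such that, for the split algebra $D$,*
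$$\mathrm{Hom}_{H(F_u)}(\pi_u,\mathbb C)\neq0\qquad\text{for every place }u .$$

There is also a small example which can be checked by hand.

**Theorem 1.2.3.** *For $F=\mathbb Q$, $E=\mathbb Q(\sqrt{-7})$ and $n=3$, Conjecture 1.1.1 fails for a cuspidal representation of $\mathrm{PGL}_6$ of conductor $7^4\cdot41$.*

### 1.3. Sketch of proof

Take a cyclic extension $L/F$ of degree $n$, a quaternion algebra $B$ over $L$, and an automorphic representation of $B^\times/L^\times$ with a nonzero $(LE)^\times$-period. Transfer it to $\mathrm{GL}_2$ and induce it to $F$. The result $\pi$ satisfies (1.1).

We choose $B$ to ramify at exactly two of the $n$ places above a place $v$ of $F$. Then $B$ does not descend to $F$, but the root number $\varepsilon_v(\pi)$ does not detect this. The component $\pi_v$ is induced from $\mathrm{GL}_2^n$, and its blocks require different quaternion algebras. When the blocks are unrelated, Mackey theory rules out distinction on both local inner forms.

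If the two ramified blocks are equal, then $\pi_v$ is distinguished. In this case we descend its linear relative character to $\mathrm{GL}_2^n$ and show that it is supported on orbits matching no $H\times H$-orbit. The relative trace formula then forces the global period to vanish. We expect this vanishing also to follow from the criterion of [MOY]. Our proof does not use that paper.

### 1.4. A guide for the reader

Section 2 collects the results that we quote. Theorem 1.2.3 needs only §3.1, Lemma 4.1.1 and §4.2. The trace formula and §3.3 are used only for Theorem 1.2.2.

### 1.5. Notation and conventions

The letter $k$ denotes a nonarchimedean local field of characteristic zero, with uniformizer $\varpi$. If $K/k$ is a quadratic field extension, we write $K=k(i)$ with $i^2\in k$ and denote its character by $\eta$. We abbreviate $\eta(\det g)$ to $\eta(g)$. Normalized parabolic induction is denoted by $\times$. A local representation is *distinguished* by a subgroup if it has a nonzero linear form invariant under that subgroup.

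## 2. Preliminaries

### 2.1. Toric periods

For a generic irreducible representation $\sigma$ of $\mathrm{PGL}_2(k)$, put
$$\varepsilon(\sigma)=\epsilon(\tfrac12,\sigma)\,\epsilon(\tfrac12,\sigma\otimes\eta)\,\eta(-1)\in\{\pm1\}.$$
By Tunnell and Saito [Tun, Sai], $\sigma$ is $K^\times$-distinguished if and only if $\varepsilon(\sigma)=1$. It has a $K^\times$-distinguished transfer $\sigma^D$ to the quaternion division algebra if and only if $\varepsilon(\sigma)=-1$. The same holds for $\mathbb C/\mathbb R$, and the sign is $1$ for a split quadratic algebra.

If $K/k$ is unramified, then
$$\varepsilon(\sigma)=(-1)^{a(\sigma)},\tag{2.1}$$
where $a(\sigma)$ is the conductor exponent. In odd residue characteristic, every integer $a\ge2$ is the conductor exponent of a supercuspidal representation of $\mathrm{PGL}_2(k)$.

Globally we use one direction of [Wal]. Let $M/L$ be a quadratic extension of number fields contained in a quaternion algebra $B$ over $L$. Suppose that an infinite-dimensional cuspidal representation of $B^\times/L^\times$ has a nonzero period over $M^\times/L^\times$. Then its transfer $\tau$ to $\mathrm{GL}_2$ satisfies
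$$L(\tfrac12,\tau)L(\tfrac12,\tau\otimes\eta_{M/L})\ne0.$$

### 2.2. Functoriality

Let $L/F$ be cyclic of degree $n$, and let $\tau$ be a cuspidal representation of $\mathrm{GL}_2(\mathbb A_L)$. By [AC, Hen] there is an isobaric automorphic representation $\mathrm{AI}(\tau)$ of $G(\mathbb A)$ whose Langlands parameter at each place $u$ is the sum, over $u'\mid u$, of the inductions of the parameters of the $\tau_{u'}$. It is cuspidal if and only if the Galois conjugates of $\tau$ are pairwise distinct.

Suppose that $\pi$ is cuspidal, that $\pi_D$ exists, and that $D$ ramifies at a finite place $u$. The local compatibility of the Jacquet–Langlands correspondence [Bad, BR] gives the following.

- **(JL1)** $\pi_u$ is not fully induced from a Levi subgroup with a factor $\mathrm{GL}_1$. Indeed, the character of such a representation vanishes on all regular classes coming from $G_D(F_u)$.
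- **(JL2)** If $\pi_u=\sigma_1\times\dots\times\sigma_n$ with each $\sigma_j$ a unitary supercuspidal representation of $\mathrm{GL}_2$, then $\pi_{D,u}=\sigma_1^D\times\dots\times\sigma_n^D$. The order of the factors is immaterial.

### 2.3. Local linear periods

An irreducible representation of $G(k)$ has at most one $H'(k)$-invariant form up to scalars [JR]. By twisting, the same holds for forms transforming by $\eta\circ\det$. An $H'(k)$-distinguished supercuspidal representation has a symplectic Langlands parameter [JNQ].

### 2.4. The simple relative trace formula

Take $D$ split, so that $H$ is the centralizer in $G$ of an element $i\in E^\times$ of trace zero. The group $H'$ is the centralizer of an involution $s\in G(F)$. Put
$$y(g)=gig^{-1}i^{-1},\qquad y'(\gamma)=\gamma s\gamma^{-1}s .$$
An element $g$, respectively $\gamma$, is *regular* if $y(g)$, respectively $y'(\gamma)$, has $2n$ distinct eigenvalues. It is *elliptic* if moreover its stabilizer in $H\times H$, respectively $H'\times H'$, is anisotropic modulo $Z$. Irreducibility of the characteristic polynomial of $y(g)$ or $y'(\gamma)$ implies ellipticity. Regular elements $g$ and $\gamma$ *match* if $y(g)$ and $y'(\gamma)$ have the same characteristic polynomial.

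At a place split in $E$ we identify $H$ with $H'$ by conjugation. Test functions are smooth and compactly supported on $Z\backslash G$. For regular $\gamma$ the local orbital integral is
$$O_\gamma(f')=\int_{\mathrm{Stab}(\gamma)\backslash H'\times H'}f'(h_1^{-1}\gamma h_2)\eta(h_2)\,dh_1dh_2 .$$
For cuspidal $\pi$ define, summing over an orthonormal basis,
$$J_\pi(f)=\sum_\varphi P_H(\pi(f)\varphi)\overline{P_H(\varphi)},\qquad I_\pi(f')=\sum_\varphi P_{H',1}(\pi(f')\varphi)\overline{P_{H',\eta}(\varphi)} .$$

**Theorem 2.4.1** ([FMW], with [Guo], [Zha] and [Ram]). *Assume that $E/F$ is split at infinity. Let $f=\bigotimes f_u$ be a supercuspidal matrix coefficient at one split finite place and be supported on elliptic elements at another. Then there is a test function $f'=\bigotimes f'_u$ such that*

1. *at every nonsplit place $u$, $O_\gamma(f'_u)=0$ for each regular $\gamma$ matching no $g\in G(F_u)$;*
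2. *for every cuspidal $\pi$ with trivial central character,*
$$J_\pi(f)+J_{\pi\otimes\eta}(f)=I_\pi(f')+I_{\pi\otimes\eta}(f').$$

We recall how the references combine. The function $f'_u$ is $f_u$ at split places, the unit at almost all inert places [Guo], and a smooth transfer at the others [Zha]. The hypotheses make both spectral sides cuspidal and both geometric sides elliptic. The geometric sides agree term by term for compatible measures. Spherical Hecke operators at split places then separate the cuspidal representations up to twist by $\eta$, by [Ram].

## 3. Local results

### 3.1. A necessary condition for distinction

Let $C$ be $k$ or the quaternion division algebra over $k$, and put $e=2$ or $e=1$ accordingly. Then $\mathrm{GL}_{en}(C)$ contains $\mathrm{GL}_n(K)$. The following lemma belongs to the Mackey theory developed in [BM, Suz]. We include its short proof.

**Lemma 3.1.1.** *Let $n\ge2$. Let $\sigma$ be an irreducible representation of $\mathrm{GL}_e(C)$ with trivial central character, and let $\rho$ be an irreducible representation of $\mathrm{GL}_{e(n-1)}(C)$. Assume that no unramified twist of $\sigma$ has its cuspidal support contained in that of $\rho$. If $\sigma\times\rho$ is $\mathrm{GL}_n(K)$-distinguished, then $\sigma$ is $K^\times$-distinguished.*

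*Proof.* The space $V=C^{en}$ is a module of length $n$ over the simple algebra $R=K\otimes_kC^{\mathrm{op}}$, and $\mathrm{GL}_n(K)=\mathrm{Aut}_R(V)$. A simple $R$-module has $C$-dimension $e$. So a $C$-subspace $W$ of dimension $e$ satisfies either $iW=W$ or $W\cap iW=0$. These conditions define the two orbits of $\mathrm{GL}_n(K)$ on the Grassmannian.

Filter $\sigma\times\rho$ by these orbits and apply Frobenius reciprocity. For $W$ in one of the orbits, we obtain a nonzero linear form on $\sigma\otimes\rho$ transforming under the stabilizer of $W$ by a positive character. Here $\sigma$ is viewed on $\mathrm{GL}_C(W)$ and $\rho$ on $\mathrm{GL}_C(V/W)$.

Suppose that $W\cap iW=0$, and choose an $R$-complement $V''$ to $W\oplus iW$. The stabilizer contains the unipotent group $\mathrm{Hom}_R(V'',W\oplus iW)$, which acts trivially on $W$. The projection
$$\mathrm{Hom}_R(V'',W\oplus iW)\longrightarrow\mathrm{Hom}_C(V'',iW)$$
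is injective, because $W$ contains no nonzero $R$-submodule. Both sides have $k$-dimension $4(n-2)$, so it is bijective. Our form therefore factors through the Jacquet module of $\rho$ for the stabilizer of $iW\subset V/W$.

The stabilizer of $W$ also contains $\mathrm{GL}_C(W)$, acting diagonally on $W\oplus iW$. Hence some constituent of this Jacquet module has as its first factor an unramified twist of $\sigma^\vee\cong\sigma$. This contradicts the hypothesis.

Thus $iW=W$. The group $\mathrm{Aut}_R(W)=K^\times$, acting trivially on an $R$-complement, lies in the stabilizer. So $\sigma$ has a nonzero form transforming under $K^\times$ by a positive character. That character is trivial on $k^\times$, hence trivial because $K^\times/k^\times$ is compact. ∎

### 3.2. Sufficient conditions for distinction

**Lemma 3.2.1.**

1. *If $\pi_j$ is a $\mathrm{GL}_{n_j}(K)$-distinguished representation of $\mathrm{GL}_{2n_j}(k)$ for $j=1,2$, then $\pi_1\times\pi_2$ is $\mathrm{GL}_{n_1+n_2}(K)$-distinguished.*
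2. *Let $K/k$ be unramified and let $\sigma$ be a supercuspidal representation of $\mathrm{PGL}_2(k)$ with $\varepsilon(\sigma)=-1$. Then $\sigma\times\sigma$ is $\mathrm{GL}_2(K)$-distinguished.*

*Proof.* (1) Let $P$ stabilize a $K$-subspace of dimension $n_1$, and put $Q=P\cap\mathrm{GL}_{n_1+n_2}(K)$. The modulus characters satisfy $\delta_P^{1/2}|_Q=\delta_Q$. We may therefore apply the given forms to a section and integrate over the compact space $Q\backslash\mathrm{GL}_{n_1+n_2}(K)$. The result is nonzero, since restriction of sections to a closed orbit is surjective.

(2) The two orbits give an exact sequence of $\mathrm{GL}_2(K)$-modules
$$0\to \text{c-Ind}_{\mathrm{GL}_2(k)}^{\mathrm{GL}_2(K)}(\sigma\otimes\sigma)\to\sigma\times\sigma\to\Pi\to0 .$$
Here $\Pi$ is induced from the Borel subgroup, from an unramified twist of $\sigma|_{K^\times}\otimes\sigma|_{K^\times}$. The first term has a nonzero invariant form because $\sigma$ is self-dual.

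Since $K^\times=k^\times\mathcal O_K^\times$ and $\varepsilon(\sigma)=-1$, the representation $\sigma$ has no nonzero $\mathcal O_K^\times$-fixed vector. Hence $\Pi$ has no nonzero Iwahori-fixed vector. The first two terms thus have the same component in the Bernstein block of the trivial representation, and the invariant form extends. ∎

### 3.3. Vanishing of a relative character

We begin with $\mathrm{GL}_2$, whose diagonal torus we denote by $A_2$. For a matrix with nonzero entries put
$$x\begin{pmatrix}a&b\\c&d\end{pmatrix}=\frac{bc}{ad}.$$
The fibers of $x$ are the $A_2\times A_2$-orbits, and $\operatorname{tr}y'=2(1+x)/(1-x)$.

**Lemma 3.3.1.** *Let $\sigma$ be a supercuspidal representation of $\mathrm{PGL}_2(k)$. It has nonzero forms $\ell_1,\ell_\eta$ transforming under $A_2$ by $1,\eta$. The distribution*
$$I_\sigma(\phi)=\sum_\varphi\ell_1(\sigma(\phi)\varphi)\overline{\ell_\eta(\varphi)}$$
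*is given by a locally integrable function $\Theta_\sigma$, which vanishes wherever $\eta(x)\ne\varepsilon(\sigma)$.*

*Proof.* In the Kirillov model, $\sigma|_{A_2}$ is the regular representation on $C_c^\infty(k^\times)$. So for $\chi\in\{1,\eta\}$ the form $\ell_\chi$ exists and is unique up to scalars. It can be written
$$\ell_\chi(\varphi)=\int_{Z\backslash A_2}(\sigma(t)\varphi,\varphi_\chi)\chi(t)\,dt$$
for a suitable vector $\varphi_\chi$. The coefficient $\xi(g)=(\sigma(g)\varphi_\eta,\varphi_1)$ has compact support modulo $Z$. Put
$$\Theta_\sigma(g)=\int_{(Z\backslash A_2)^2}\xi(t_1gt_2)\eta(t_2)\,dt_1dt_2 .$$

Let $g$ vary in a compact set and write $t_j=\mathrm{diag}(r_j,1)$. On the support of the integrand,
$$|d|^2\ll|r_1r_2|\ll|a|^{-2},\qquad |c|^2\ll|r_1/r_2|\ll|b|^{-2}.$$
The integral of the absolute value is therefore $O\big((1+|\log|ad||)(1+|\log|bc||)\big)$, which is locally integrable in $g$. By Fubini's theorem, $\Theta_\sigma$ represents $I_\sigma$. It is locally constant where $abcd\ne0$, and it satisfies $\Theta_\sigma(t_1gt_2)=\eta(t_2)\Theta_\sigma(g)$.

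Let $\omega=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The local functional equation at $\frac12$ gives
$$\ell_\chi\circ\sigma(\omega)=\chi(-1)\epsilon(\tfrac12,\sigma\otimes\chi)\,\ell_\chi .$$
Hence $\Theta_\sigma(\omega g\omega)=\varepsilon(\sigma)\Theta_\sigma(g)$. For $\gamma=\left(\begin{smallmatrix}1&x\\1&1\end{smallmatrix}\right)$ we have $\omega\gamma\omega=t^{-1}\gamma t$ with $t=\mathrm{diag}(x,1)$. Thus $\eta(x)\Theta_\sigma(\gamma)=\varepsilon(\sigma)\Theta_\sigma(\gamma)$, as required. ∎

Return to $G=\mathrm{GL}_{2n}(k)$, and take $s=\mathrm{diag}(1,-1,\dots,1,-1)$. Let $P=MN$ be the standard parabolic subgroup with $M=\mathrm{GL}_2^n$. Then $P\cap H'=AN'$ is a Borel subgroup of $H'$, where $A=A_2^n$ and $N'=N\cap H'$. An element $m=(m_j)\in M$ is regular exactly when the entries of all the $m_j$ are nonzero and the $x(m_j)$ are distinct.

**Lemma 3.3.2.** *If a regular $m\in M$ matches some $g\in G$, then $\eta(x(m_j))=1$ for all $j$.*

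*Proof.* Put $y=y(g)$, and let $W$ be the kernel of the characteristic polynomial of $y'(m_j)$ evaluated at $y$. It has dimension two. Since $iyi^{-1}=y^{-1}$, it is stable under $i$ and under $gig^{-1}=yi$. These two operators have the same irreducible minimal polynomial, so they are conjugate by some $g_1\in\mathrm{GL}_k(W)$.

Identify $W$ with $K$ and write $g_1(z)=\alpha z+\beta\bar z$. Then
$$\operatorname{tr}(y|_W)=\operatorname{tr}(g_1ig_1^{-1}i^{-1})=2\,\frac{\alpha\bar\alpha+\beta\bar\beta}{\alpha\bar\alpha-\beta\bar\beta}.$$
Therefore $x(m_j)=\beta\bar\beta/\alpha\bar\alpha$ is a norm. ∎

The next proof uses the usual parabolic descent. Compare [Zha, Xue].

**Proposition 3.3.3.** *Let $\pi=\sigma_1\times\dots\times\sigma_n$, where the $\sigma_j$ are supercuspidal representations of $\mathrm{PGL}_2(k)$, not necessarily distinct, and $\varepsilon(\sigma_1)=-1$. Suppose that $O_\gamma(f')=0$ for every regular $\gamma$ matching no element of $G$. Then*
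$$\sum_\varphi\Lambda_1(\pi(f')\varphi)\overline{\Lambda_\eta(\varphi)}=0$$
*for all linear forms $\Lambda_1,\Lambda_\eta$ on $\pi$ transforming under $H'$ by $1,\eta$.*

*Proof.* Let $\mathcal K$ be the standard maximal compact subgroup of $H'$, and let $\ell_\chi$ now denote the tensor product of the forms of Lemma 3.3.1. Since $\delta_P^{1/2}|_A=\delta_{AN'}$, the formula
$$\Lambda_\chi(\varphi)=\int_{\mathcal K}\ell_\chi(\varphi(\kappa))\chi(\kappa)\,d\kappa$$
defines a nonzero $(H',\chi)$-equivariant form, as in Lemma 3.2.1(1). By §2.3 it suffices to treat these forms. Put
$$f'_M(m)=\delta_P^{1/2}(m)\int_{\mathcal K^2}\int_Nf'(\kappa_1^{-1}m\nu\kappa_2)\eta(\kappa_2)\,d\nu\,d\kappa_1d\kappa_2 .$$

With $\sigma=\bigotimes\sigma_j$, the operator $\pi(f')$ has the locally constant kernel
$$(g_1,g_2)\longmapsto\int_{Z\backslash M}\int_Nf'(g_1^{-1}m\nu g_2)\delta_P^{1/2}(m)\sigma(m)\,d\nu\,dm .$$
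Pairing this kernel with $\Lambda_1$ and $\Lambda_\eta$ shows that the sum in question is a constant multiple of
$$\int_{Z\backslash M}f'_M(m)\prod_j\Theta_{\sigma_j}(m_j)\,dm .\tag{3.1}$$

We next compare orbital integrals. Let $m\in M$ be regular. Its stabilizer, both in $H'\times H'$ and in $A\times A$, is the diagonally embedded center of $M$. Consider the map
$$N'\times N'\to N,\qquad(\nu_1,\nu_2)\mapsto m^{-1}\nu_1^{-1}m\nu_2 .$$
On the block $(j,l)$ with $j<l$, its linear part sends a pair $(X,Y)$ of diagonal $2\times2$ matrices to $Y-m_j^{-1}Xm_l$. Up to sign, this has determinant
$$(\det m_j)^{-2}\,(a_jd_jb_lc_l-b_jc_ja_ld_l),$$
where $a_j,b_j,c_j,d_j$ are the entries of $m_j$. It is nonzero because $x(m_j)\ne x(m_l)$. Filtering by $l-j$ shows that the map is bijective. Its Jacobian $\Delta(m)$ is the product of the absolute values of these determinants.

Under $A\times A$, the quantities $a_jd_j$, $b_jc_j$ and $\det m_j$ are multiplied by a common factor. So $\Delta\,\delta_P^{1/2}$ is constant on each orbit. The decomposition $H'=AN'\mathcal K$ now gives, for compatible measures,
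$$O_m(f')=\Delta(m)^{-1}\delta_P^{-1/2}(m)\,O^M_m(f'_M),\tag{3.2}$$
where $O^M$ is the $\eta$-twisted orbital integral for $A\times A$.

The regular elements have full measure in $M$. Integrating first over $A\times A$-orbits turns (3.1) into an integral of $O^M_m(f'_M)\prod_j\Theta_{\sigma_j}(m_j)$ over the regular orbits. If $\eta(x(m_1))=1$, the product vanishes by Lemma 3.3.1. If $\eta(x(m_1))=-1$, the orbital integral vanishes by Lemma 3.3.2 and (3.2). ∎

### 3.4. An auxiliary supercuspidal representation

We need a representation detected by the test functions allowed in Theorem 2.4.1. Representations with this property appear in [FMW]. We use the following ones, whose test vector is a minimal vector as in [HNS], because they are automorphically induced from an unramified extension.

**Lemma 3.4.1.** *Assume that $n$ and the residue characteristic of $k$ are odd. There are a supercuspidal representation $\Sigma$ of $\mathrm{PGL}_{2n}(k)$ and a vector $\mathbf e\in\Sigma$ with the following properties.*

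1. *Some $H'$-invariant form is nonzero on $\mathbf e$.*
2. *The orthogonal projection onto $\mathbb C\mathbf e$ equals $\Sigma(f)$ for a supercuspidal matrix coefficient $f$. It also equals $\Sigma(f)$ for a function $f$ supported on elliptic elements.*
3. *The parameter of $\Sigma$ is induced from that of a supercuspidal representation of $\mathrm{PGL}_2(k_n)$, where $k_d$ denotes the unramified extension of degree $d$.*

*Proof.* Realize $G$ as $\mathrm{GL}_k(k_{2n})$, with $s$ the generator of $\mathrm{Gal}(k_{2n}/k_n)$. Put $\mathfrak A=\mathrm{End}_{\mathcal O_k}(\mathcal O_{k_{2n}})$ and $U=1+\varpi\mathfrak A$. Choose a unit $\beta\in k_{2n}$ with $s(\beta)=-\beta$ whose reduction generates the residue extension. Since $n$ is odd, we may take a residual generator of $k_n$ times a square root of a nonsquare unit of $k$.

Fix a nontrivial character $\psi$ of the residue field $\mathbb F_q$ of $k$. Let $\mu\subset k_{2n}^\times$ be the group of roots of unity of order prime to $q$. On $J=(\varpi^{\mathbb Z}\mu)\ltimes U$, define a character $\lambda$ which is trivial on $\varpi^{\mathbb Z}\mu$ and satisfies
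$$\lambda(1+\varpi X)=\psi(\operatorname{tr}\beta X\bmod\varpi).$$

An element intertwining $\lambda|_U$ conjugates one member of $\beta+\varpi\mathfrak A$ to another. The only lattices stable under such a member are the $\varpi^j\mathcal O_{k_{2n}}$. So the element lies in $\varpi^{\mathbb Z}\mathfrak A^\times$ and centralizes $\beta$ modulo $\varpi$, which means that it lies in $J$. By Mackey theory (compare [Car]), $\Sigma=\text{c-Ind}_J^G\lambda$ is irreducible and supercuspidal, and its $\lambda|_U$-eigenspace is a line $\mathbb C\mathbf e$.

If $X$ commutes with $s$, then $\operatorname{tr}\beta X=-\operatorname{tr}\beta X=0$. Since $s$ normalizes both factors of $J$, the character $\lambda$ is trivial on $J\cap H'$, and in particular on $Z$. The form $\varphi\mapsto\int_{Z\backslash H'}(\Sigma(h)\varphi,\mathbf e)\,dh$ is thus positive at $\mathbf e$. This proves (1).

Let $\gamma$ generate $\mu$. Both the matrix coefficient $\lambda^{-1}\mathbf 1_J$ and the function $\lambda^{-1}\mathbf 1_{\gamma ZU}$ act as positive multiples of the projection onto $\mathbb C\mathbf e$. The element $y'(\gamma)=\gamma^{1-q^n}$ has order $q^n+1$, so its reduction generates $\mathbb F_{q^{2n}}$. Hence $y'$ has irreducible characteristic polynomial throughout $\gamma ZU$. This proves (2).

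Finally, $\Sigma$ is invariant under twisting by an unramified character of order $n$. Its irreducible parameter is therefore induced from a two-dimensional representation $r$ of $W_{k_n}$ with $n$ distinct conjugates. By (1) and §2.3 the parameter is symplectic. Self-duality gives $r^\vee\cong r^\theta$ for some $\theta\in\mathrm{Gal}(k_n/k)$ with $\theta^2=1$, and $\theta=1$ because $n$ is odd. Induction preserves the sign of an invariant bilinear form. So $r$ is symplectic, that is, $\det r=1$. ∎

## 4. The counterexamples

Throughout this section $n\ge3$ is odd and $L/F$ is cyclic of degree $n$. In particular $L$ and $E$ are linearly disjoint. Write $\eta_L$ for the character of $LE/L$.

### 4.1. Initial steps

**Lemma 4.1.1.** *Let $\tau$ be a cuspidal representation of $\mathrm{PGL}_2(\mathbb A_L)$ with $L(\frac12,\tau)L(\frac12,\tau\otimes\eta_L)\neq0$. If $\pi=\mathrm{AI}(\tau)$ is cuspidal, then it has trivial central character and has both linear periods.*

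*Proof.* The local parameters of $\pi$ are symplectic, so the central character is trivial. Inductivity of $L$-functions gives the second condition in (1.1). Let $\theta$ generate $\mathrm{Gal}(L/F)$. Since $n$ is odd, this group acts freely on the unordered pairs of its elements, and therefore
$$L^S(s,\pi,\wedge^2)=\zeta_L^S(s)\prod_{j=1}^{(n-1)/2}L^S(s,\tau\times\tau^{\theta^j}).$$
The Rankin–Selberg factors do not vanish at $s=1$ [Sha]. So the product has a pole there. ∎

By the Chebotarev density theorem we may choose three places of $F$ of odd residue characteristic, unramified in $LE$:

- a place $v$ which is inert in $E$ and splits into $v_1,\dots,v_n$ in $L$;
- two places $w,w'$ which are split in $E$ and inert in $L$.

There are infinitely many choices for $v$. Let $\Sigma_w,\Sigma_{w'}$ be as in Lemma 3.4.1.

**Proposition 4.1.2.** *Let $\sigma_1,\dots,\sigma_n$ be supercuspidal representations of $\mathrm{PGL}_2(F_v)$ with signs $(-1,-1,1,\dots,1)$. There is a cuspidal representation $\pi$ of $\mathrm{PGL}_{2n}(\mathbb A)$ such that*

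1. *$\pi$ has both linear periods, and $\varepsilon_u(\pi)=1$ for all $u$;*
2. *$\pi_v=\sigma_1\times\dots\times\sigma_n$, $\pi_w=\Sigma_w$ and $\pi_{w'}=\Sigma_{w'}$;*
3. *at every other finite place, $\pi_u$ is an irreducible principal series $\chi_1\times\chi_1^{-1}\times\dots\times\chi_n\times\chi_n^{-1}$.*

*Proof.* Let $B$ be the quaternion algebra over $L$ ramified exactly at $v_1$ and $v_2$. It contains $LE$. Write $\mathcal G=B^\times/L^\times$ and $T=(LE)^\times/L^\times$, viewed as algebraic groups over $L$. We use the Poincaré series argument of [PSP].

At $v_j$ prescribe the representation $\sigma_j^D$ if $j\le2$, and $\sigma_j$ otherwise. At $w,w'$ prescribe the representations of Lemma 3.4.1(3). Each has a compactly supported matrix coefficient $\phi_u$ with nonzero integral over $T(L_u)$. At $v_j$ this follows from §2.1, and at $w,w'$ it follows from the Kirillov model. At the other finite places let $\phi_u$ be the characteristic function of a hyperspecial subgroup. At infinity let $\phi_\infty\ge0$ be a bump function at $1$.

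Put $\phi=\bigotimes\phi_u$ and $\Phi(g)=\sum_{\gamma\in\mathcal G(L)}\phi(\gamma g)$. Then
$$\int_{T(L)\backslash T(\mathbb A_L)}\Phi(t)\,dt=\sum_{\gamma\in\mathcal G(L)/T(L)}\int_{T(\mathbb A_L)}\phi(\gamma t)\,dt .$$
The variety $\mathcal G/T$ is affine, so its rational points are discrete in its adelic points. If the support of $\phi_\infty$ is small enough, only the identity coset contributes, and the period is nonzero.

The space $\mathcal G(L)\backslash\mathcal G(\mathbb A_L)$ is compact, so the spectral expansion of $\Phi$ converges uniformly. Some constituent therefore has a nonzero $T$-period. It has the prescribed components and is unramified at all other finite places. Let $\tau$ be its transfer to $\mathrm{GL}_2$, and put $\pi=\mathrm{AI}(\tau)$.

Part (2) holds by §2.2, and it shows that $\pi$ is cuspidal. By §2.1 and Lemma 4.1.1, $\pi$ has both linear periods. In the inductivity formula for $\varepsilon_u(\pi)$ the Langlands $\lambda$-factors occur to the fourth power, which is $1$. Hence
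$$\varepsilon_u(\pi)=\prod_{u'\mid u}\varepsilon(\tau_{u'}).$$
By §2.1 the factor $\varepsilon(\tau_{u'})$ equals $-1$ exactly for $u'=v_1,v_2$. This proves (1).

An unramified character of $W_{L_{u'}}$ extends to $W_{F_u}$. As $L_{u'}/F_u$ is abelian, its induction is a sum of characters. So at the places in (3) the parameter of $\pi_u$ has the form $\bigoplus(\chi_j\oplus\chi_j^{-1})$. Since $\pi_u$ is generic, it is the full principal series. ∎

Among the finite places not split in $E$, the place $v$ is the only one where $\pi$ is not a principal series. Different choices of $v$ thus give different representations, and it suffices below to treat one choice.

### 4.2. The explicit example

*Proof of Theorem 1.2.3.* Let $L=\mathbb Q(\zeta_7)^+$, so that $LE=\mathbb Q(\zeta_7)$. The field $L$ has discriminant $49$ and narrow class number one, and $\zeta_L(-1)=-1/21$. The field $\mathbb Q(\zeta_7)$ has class number one. Since $41\equiv-1\pmod7$, the prime $41$ is inert in $E$ and splits into $v_1,v_2,v_3$ in $L$.

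Let $B$ be ramified exactly at $v_1$ and the three real places. It contains $\mathbb Q(\zeta_7)$. Choose a maximal order $\mathcal O\supset\mathbb Z[\zeta_7]$. By Eichler's formula, the class set $B^\times\backslash\widehat B^\times/\widehat{\mathcal O}^\times$ has mass
$$\tfrac14\cdot\tfrac1{21}\cdot(41-1)=\tfrac{10}{21}.$$
This is not the reciprocal of an integer, so there is more than one class.

The functions of mean zero on the class set therefore do not all vanish at the identity class. So some Hecke eigenfunction $\varphi$ of mean zero has $\varphi(1)\ne0$. It generates an infinite-dimensional representation with trivial central character, because $L$ has narrow class number one. Since $\mathbb Q(\zeta_7)$ has class number one, the toric period of $\varphi$ is a positive multiple of $\varphi(1)$.

Let $\tau$ be the corresponding representation of $\mathrm{GL}_2(\mathbb A_L)$. It is an unramified twist of the Steinberg representation at $v_1$ and is unramified at all other finite places. Its Galois conjugates are thus distinct, and $\pi=\mathrm{AI}(\tau)$ is cuspidal of conductor $49^2\cdot41$. By §2.1 and Lemma 4.1.1 it has both linear periods.

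We have $\pi_{41}=\tau_{v_1}\times\rho$, where $\rho=\tau_{v_2}\times\tau_{v_3}$ is an unramified principal series. By (JL1), any $D$ for which $\pi_D$ exists is split at $41$. The representations $\tau_{v_2},\tau_{v_3}$ are generic and unitary, so the exponents of $\rho$ lie in $(-\frac12,\frac12)$. No two of them differ by $1$, so the hypothesis of Lemma 3.1.1 holds. Finally $\varepsilon(\tau_{v_1})=-1$ by (2.1). Hence $\pi_{41}$ is not distinguished, and neither is $\pi_D$. ∎

### 4.3. Counterexamples for every quadratic extension

*Proof of Theorem 1.2.1.* Choose $\sigma_1,\dots,\sigma_n$ with pairwise distinct conductor exponents, the first two odd and the others even. By (2.1), Proposition 4.1.2 applies and gives a representation $\pi$ satisfying (1) and (2). No $\sigma_j$ is an unramified twist of another.

Suppose that $\pi_D$ exists and is distinguished. Then $\pi_{D,v}$ is $\mathrm{GL}_n(E_v)$-distinguished. If $D_v$ is split, Lemma 3.1.1 shows that $\sigma_1$ is $E_v^\times$-distinguished, contrary to $\varepsilon(\sigma_1)=-1$. If $D_v$ is a division algebra, (JL2) and Lemma 3.1.1 show that $\sigma_3^D$ is $E_v^\times$-distinguished, contrary to $\varepsilon(\sigma_3)=1$. ∎

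### 4.4. Final steps

*Proof of Theorem 1.2.2.* Apply Proposition 4.1.2 with $\sigma_1=\sigma_2$. Again $\pi$ satisfies (1) and (2) of Theorem 1.2.1.

We first check local distinction. At a place split in $E$, including every archimedean place, $H(F_u)$ is conjugate to $H'(F_u)$. So the global linear period supplies an invariant form. At a nonsplit place $u\ne v$, the representation $\pi_u$ is induced from $n$ principal series of $\mathrm{PGL}_2$. Each has sign $1$, so Lemma 3.2.1(1) applies. At $v$ we write
$$\pi_v=(\sigma_1\times\sigma_1)\times\sigma_3\times\dots\times\sigma_n$$
and apply both parts of Lemma 3.2.1.

Next suppose that $D\supset E$ and that $\pi_D$ exists. The algebra $D$ splits wherever $E$ does. By (JL1) it also splits at every nonsplit place other than $v$. The number of ramified places is even, so $D$ is split. It remains to show that $P_H$ vanishes on $\pi$.

Assume that it does not. By §2.3 and Lemma 3.4.1(1), it is nonzero on the subspace $\mathbf e_w\otimes\mathbf e_{w'}\otimes\pi^{w,w'}$. Take $f_w$ to be the matrix coefficient and $f_{w'}$ the elliptically supported function of Lemma 3.4.1(2).

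Away from $w,w'$, take $f^{w,w'}=\phi*\phi^*$. Here $\phi$ is a factorizable approximation to the identity, supported in the kernel of $\eta\circ\det$, such that $P_H$ is nonzero on $\mathbf e_w\otimes\mathbf e_{w'}\otimes\pi(\phi)\pi^{w,w'}$. Then $J_\pi(f)$ is a nonzero sum of squares of absolute values.

The character $\eta\circ\det$ is trivial both on $H(\mathbb A)$ and on the support of $f$. Hence $J_{\pi\otimes\eta}(f)=J_\pi(f)$, and Theorem 2.4.1 gives
$$0<2J_\pi(f)=I_\pi(f')+I_{\pi\otimes\eta}(f').\tag{4.1}$$

By Theorem 2.4.1(1), the function $f'_v$ satisfies the hypothesis of Proposition 3.3.3. That proposition applies to $\pi_v$, and also to $\pi_v\otimes\eta_v$, because $\varepsilon(\sigma_1\otimes\eta_v)=\varepsilon(\sigma_1)=-1$. By §2.3, each of $I_\pi(f')$ and $I_{\pi\otimes\eta}(f')$ has the corresponding local relative character at $v$ as a factor. So both vanish, contradicting (4.1). ∎

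## References

[AC] J. Arthur and L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120, 1989.

[Bad] A. I. Badulescu, *Global Jacquet–Langlands correspondence, multiplicity one and classification of automorphic representations*, Invent. Math. 172 (2008).

[BR] A. I. Badulescu and D. Renard, *Unitary dual of GL(n) at archimedean places and global Jacquet–Langlands correspondence*, Compos. Math. 146 (2010).

[BM] P. Broussous and N. Matringe, *Multiplicity one for pairs of Prasad–Takloo-Bighash type*, Int. Math. Res. Not. (2021).

[Car] H. Carayol, *Représentations cuspidales du groupe linéaire*, Ann. Sci. École Norm. Sup. 17 (1984).

[FMW] B. Feigon, K. Martin and D. Whitehouse, *Periods and nonvanishing of central L-values for GL(2n)*, Israel J. Math. 225 (2018).

[FJ] S. Friedberg and H. Jacquet, *Linear periods*, J. Reine Angew. Math. 443 (1993).

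[Guo] J. Guo, *On a generalization of a result of Waldspurger*, Canad. J. Math. 48 (1996).

[Hen] G. Henniart, *Induction automorphe globale pour les corps de nombres*, Bull. Soc. Math. France 140 (2012).

[HNS] Y. Hu, P. Nelson and A. Saha, *Some analytic aspects of automorphic forms on GL(2) of minimal type*, Comment. Math. Helv. 94 (2019).

[JR] H. Jacquet and S. Rallis, *Uniqueness of linear periods*, Compos. Math. 102 (1996).

[JS] H. Jacquet and J. Shalika, *Exterior square L-functions*, in Automorphic forms, Shimura varieties, and L-functions II, 1990.

[JNQ] D. Jiang, C. Nien and Y. Qin, *Local Shalika models and functoriality*, Manuscripta Math. 127 (2008).

[MOY] N. Matringe, O. Offen and C. Yang, *Intertwining periods, L-functions and local-global principles for distinction of automorphic representations*, preprint, 2025.

[PSP] D. Prasad and R. Schulze-Pillot, *Generalised form of a conjecture of Jacquet and a local consequence*, J. Reine Angew. Math. 616 (2008).

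[Ram] D. Ramakrishnan, *A mild Tchebotarev theorem for GL(n)*, J. Number Theory 146 (2015).

[Sai] H. Saito, *On Tunnell's formula for characters of GL(2)*, Compos. Math. 85 (1993).

[Sha] F. Shahidi, *On certain L-functions*, Amer. J. Math. 103 (1981).

[Suz] M. Suzuki, *Classification of standard modules with linear periods*, J. Number Theory 218 (2021).

[Tun] J. Tunnell, *Local ε-factors and characters of GL(2)*, Amer. J. Math. 105 (1983).

[Wal] J.-L. Waldspurger, *Sur les valeurs de certaines fonctions L automorphes en leur centre de symétrie*, Compos. Math. 54 (1985).

[Xue] H. Xue, *Epsilon dichotomy for linear models*, Algebra Number Theory 15 (2021).

[Zha] C. Zhang, *On the smooth transfer for Guo–Jacquet relative trace formulae*, Compos. Math. 151 (2015).
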